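\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\crit}{\mathrm{Crit}(F)}\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}
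\DeclareMathOperator{\ran}{ran}

\title[Randomized coordinate descent and local minimizers]{On the convergence of randomized coordinate descent to local minimizers in non-smooth non-convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study proximal coordinate gradient descent with random coordinates and stepsizes for non-convex objectives with a separable non-smooth part. Suppose the stepsizes range over all values that give descent, including the over-relaxed ones. Under an error bound and a coupling condition, we prove that the iterates almost surely avoid stationary points with negative curvature anywhere in the critical cone. No strict complementarity, random initialization or additive noise is needed, and one auxiliary variable makes the coupling condition automatic. As a result, the method converges almost surely and linearly to a local minimizer of every box-constrained quadratic program that is bounded below, and of every SCAD or MCP least squares problem. Projected gradient descent does not have this property, and coordinate descent loses it if the relaxation factor is bounded away from $2$. The proof rests on a reachability theorem for coordinate descent paths in a cone.
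\end{abstract}

\maketitle

\section{Introduction}

This paper asks which points coordinate descent can converge to when the objective is neither convex nor smooth. We consider
\begin{equation}\label{eq:problem}
\min_{x\in\bR^d} F(x)=f(x)+\sum_{i=1}^d h_i(x_i),
\end{equation}
where $f$ has an $M$-Lipschitz gradient and each $h_i$ is convex and piecewise affine, possibly with infinite values. Bound constraints and the $\ell_1$, SCAD and MCP penalties all fit this form. The method is Algorithm~\ref{alg}.

\begin{algorithm}[H]
\caption{Randomized proximal coordinate gradient descent}
\label{alg}
\begin{algorithmic}
\State Input: $x_0\in\dom F$ and stepsize laws $\nu_1,\dots,\nu_d$ on $(0,\infty)$.
\For{$t=0,1,2,\dots$}
\State Sample $i$ uniformly from $\{1,\dots,d\}$, and sample $\alpha\sim\nu_i$.
\State Let $y$ be $x_t$ with its $i$-th entry replaced by $\prox_{\alpha h_i}\bigl(x_{t,i}-\alpha\,\partial_i f(x_t)\bigr)$.
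\State Set $x_{t+1}=y$ if $F(y)<F(x_t)$, and $x_{t+1}=x_t$ otherwise.
\EndFor
\end{algorithmic}
\end{algorithm}

For $h_i=0$ and stepsizes below $1/M$, no move is ever rejected, and this is the algorithm of Chen, Li and Lu \cite{CLL}. They showed that it avoids non-degenerate strict saddle points, under a condition on the Oseledets subspaces, and they left the non-smooth case open.

Our main result, Theorem~\ref{thm:main}, treats the non-smooth case. It concerns the full second-order necessary condition, that is, non-negative curvature on the whole critical cone. Theorem~\ref{thm:lift} removes its coupling assumption by adding one variable. For piecewise quadratic objectives the second-order condition characterizes local minimizers, so in Corollary~\ref{cor:plq} the limit is almost surely a local minimizer, \emph{for every instance of the problem}. This covers degenerate instances, for which even recognizing a local minimizer is co-NP-hard \cite{MK}.

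The new difficulty comes from coordinates that sit at a kink or a bound with a zero multiplier. Take
\[
F(y,z)=\tfrac12y^2+2yz-\tfrac12z^2,\qquad y\in\bR,\quad 0\le z\le1 .
\]
The origin is stationary and is not a local minimizer. On the ray $\{y>0,\ z=0\}$ we have $\partial_zF>0$, so $z$ stays at its bound, and short steps take $y$ to $0$. The projection sends an open set onto this ray, so a random initialization does not help. An \emph{over-relaxed} step does help: with $1<\alpha<2$ it lowers $F$, changes the sign of $y$, and releases $z$.

We show that this mechanism works in general. Steps with relaxation factor close to $2$ are almost reflections, and they move the iterate while spending almost none of the remaining function value. With them one can steer from any point near a saddle to a point below the level of the saddle. Steering uses a bounded number of steps, so the algorithm does it by chance with probability bounded below. A separate argument shows that a trajectory converging to a saddle would be offered this chance infinitely often.

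\subsection{Related work}

Randomized coordinate methods for composite problems were analyzed in \cite{RT} in the convex case and in \cite{PN} in the non-convex case. Linear convergence to stationary points under error bounds goes back to \cite{LT,TY}; see also \cite{KNS,YJLY}. Coordinate descent is the standard solver for SCAD and MCP regression \cite{BH,MFH}. The guarantees in these works concern stationary points or coordinate-wise minima.

For smooth objectives, many deterministic methods avoid strict saddles from almost every initial point \cite{Lee}, and added noise gives polynomial bounds \cite{Ge,Jin}. The work closest to ours is \cite{CLL}, whose main theorem is contained in Theorem~\ref{thm:main}(ii). Chen, Li and Li \cite{CLL2} treat a fixed stepsize. They need no coupling condition, but they assume smoothness and non-degeneracy, and their result holds for almost every initial point. Recent stable manifold theorems for time-dependent and stochastic methods are given in \cite{MB,QMMZ}.

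In the non-smooth setting, the avoidance theorems of \cite{DD,DDJ,BHS} concern \emph{active} strict saddles. They assume an active manifold, which for \eqref{eq:problem} amounts to strict complementarity, and they test curvature only along that manifold. Without this assumption, projected gradient descent can converge to a saddle with positive probability. This was shown by Nouiehed, Lee and Razaviyayn \cite{NLR}, and the example above follows their mechanism. The algorithms of \cite{MOJ,NLR} reach the full second-order condition by solving non-convex quadratic subproblems built from the Hessian. Those of \cite{PPW,LRYHH} reach a weaker condition, on a subspace. Hardness results for approximate second-order points under constraints are proved in \cite{KPP}. We know of no earlier method that reaches the full condition without using second derivatives or additive noise.

Several ingredients of our proof have precedents. The energy argument in Lemma~\ref{lem:indef} is adapted from \cite{Lee,CLL}, and its invariant subspace step is in the spirit of \cite{FK}. Analyzing blocks of bounded length near the saddle follows \cite{CLL}. Coordinate reflections are familiar from over-relaxed sampling \cite{Adler}. Unlike \cite{CLL,CLL2}, we use neither Lyapunov exponents nor invariant manifolds, since the dynamics near a degenerate kink has no linearization.

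\subsection{Organization}
Section~\ref{sec:prelim} collects preliminaries on composite optimization. Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them. Appendix~\ref{sec:app} shows that none of the three main hypotheses can be dropped.

\section{Preliminaries of composite optimization}\label{sec:prelim}

Throughout, the objective in \eqref{eq:problem} has the following structure.
\begin{itemize}
\item Each $h_i:\bR\to\bR\cup\{+\infty\}$ is proper, closed, convex and piecewise affine, with finitely many pieces. We write $h(x)=\sum_ih_i(x_i)$.
\item $f(x)=f_0(x)+\sum_iq_i(x_i)$ with $f_0\in C^2(\bR^d)$. Each $q_i\in C^1(\bR)$ is $C^2$ off a finite set, at which $q_i''$ has finite one-sided limits. The gradient $\nabla f$ is $M$-Lipschitz.
\end{itemize}
Let $B_i$ be the finite set of \emph{breakpoints}, the points of $\dom h_i$ near which $h_i+q_i$ is not $C^2$. We call $F$ \emph{piecewise quadratic} if $f_0$ is quadratic and each $q_i$ is piecewise quadratic. The SCAD \cite{FL} and MCP \cite{Zhang} penalties equal $\lambda|x_i|+q_i(x_i)$ for such a $q_i$.

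The function $F$ is continuous on the closed box $\dom F$. Write $\partial F=\nabla f+\partial h$, and let $\crit=\{x:0\in\partial F(x)\}$ be the set of stationary points. For $x^*\in\crit$, the directional derivative
\[
F'(x^*;v)=\sum_i\bigl(\partial_if(x^*)v_i+h_i'(x_i^*;v_i)\bigr)
\]
is a sum of non-negative terms. Hence the \emph{critical cone} is a product,
\[
\cC=\{v:F'(x^*;v)=0\}=C_1\times\dots\times C_d,\qquad C_i\in\bigl\{\{0\},\bR_+,\bR_-,\bR\bigr\}.
\]
The \emph{free} and the \emph{degenerate} coordinates of $x^*$ are
\[
I=\{i:x_i^*\notin B_i\},\qquad D=\{i:x_i^*\in B_i,\ C_i\ne\{0\}\}.
\]
We have $C_i=\bR$ for $i\in I$, and strict complementarity means $D=\emptyset$. The \emph{quadratic model} at $x^*$ is
\[
Q(v)=\tfrac12v^\top\nabla^2f_0(x^*)v+\tfrac12\sum_iq_i''(x_i^*\pm)\,v_i^2,
\]
where the one-sided limit is taken on the side of $v_i$. It is $C^1$ and positively homogeneous of degree two, and $\nabla Q$ is $M$-Lipschitz. On each orthant it is a quadratic form, with off-diagonal entries $H_{ij}=\partial_i\partial_jf_0(x^*)$ that do not depend on the orthant. For $i\in I$ the same is true of the diagonal entry $H_{ii}=\partial_i^2f(x^*)$. As $v\to0$,
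\begin{equation}\label{eq:expansion}
F(x^*+v)=F(x^*)+F'(x^*;v)+Q(v)+o(\norm v^2).
\end{equation}
If $F$ is piecewise quadratic, the remainder vanishes for small $v$.

\begin{definition}
A point $x^*\in\crit$ is \emph{second-order stationary} if $Q\ge0$ on $\cC$. Otherwise it is a \emph{saddle}.
\end{definition}

\begin{lemma}\label{lem:locmin}
Local minimizers are second-order stationary. If $F$ is piecewise quadratic, the converse holds.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:expansion}. For the second, write $v=v'+v''$, where $v'$ keeps the entries $v_i$ that lie in $C_i$. Then $F'(x^*;v)\ge c\norm{v''}$ for some $c>0$, and $Q(v)\ge Q(v')-M\norm v\norm{v''}$. So $F(x^*+v)\ge F(x^*)$ for small $v$.
\end{proof}

For $x\in\dom F$, the point $y_i^\alpha(x)=\prox_{\alpha h_i}(x_i-\alpha\partial_if(x))$ is the unique solution $y$ of
\begin{equation}\label{eq:prox}
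(x_i-y)/\alpha-\partial_if(x)\in\partial h_i(y).
\end{equation}
Define the \emph{residual} $r_i(x)=y_i^{1/M}(x)-x_i$ and the \emph{model decrease}
\[
\Delta_i(x)=\max_{s\in\bR}\Bigl\{h_i(x_i)-h_i(x_i+s)-\partial_if(x)s-\tfrac M2s^2\Bigr\},\qquad \Delta=\sum_i\Delta_i .
\]
The maximum is attained at $s=r_i(x)$. The map $r=(r_1,\dots,r_d)$ is continuous and vanishes exactly on $\crit$.

\begin{lemma}\label{lem:prox}
Let $x\in\dom F$.
\begin{itemize}
\item[(i)] $\frac M2r_i(x)^2\le\Delta_i(x)$ and $\Delta(x)\le\frac1{2M}\dist(0,\partial F(x))^2$.
\item[(ii)] $|y_i^\alpha(x)-x_i|\le\max\{1,\alpha M\}\,|r_i(x)|$.
\item[(iii)] If $\alpha\le1/M$, replacing $x_i$ by $y_i^\alpha(x)$ lowers $F$ by at least $\alpha M\Delta_i(x)$. In particular, such a move is never rejected.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from strong concavity in $s$ and from the subgradient inequality for $h$. Part (ii) holds because $|y_i^\alpha-x_i|$ is non-decreasing in $\alpha$ and $|y_i^\alpha-x_i|/\alpha$ is non-increasing \cite[Theorem~10.9]{Beck}. In (iii), the decrease is at least the maximum that defines $\Delta_i$, with $M$ replaced by $1/\alpha$. Evaluate this at $s=\alpha Mr_i(x)$ and use the convexity of $h_i$.
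\end{proof}

We will use two classical theorems. The first is a special case of Robinson's theorem on polyhedral multifunctions.

\begin{theorem}[\cite{Rob}]\label{thm:rob}
If $r:\bR^d\to\bR^d$ is piecewise affine with finitely many polyhedral pieces, there are $\epsilon,K>0$ such that every $x$ with $\norm{r(x)}\le\epsilon$ lies within distance $K\norm{r(x)}$ of a zero of $r$.
\end{theorem}

The second is L\'evy's zero--one law: if $\{\cF_t\}$ is a filtration and $A\in\sigma(\bigcup_t\cF_t)$, then $\bP(A\mid\cF_t)\to1$ almost surely on $A$.

\section{Main results}\label{sec:main}

\subsection{Setup of the random iteration}\label{sec:setup}

The initial point $x_0$ is deterministic, and the samples of different iterations are independent. Let $\cF_t$ be generated by the samples of iterations $0,\dots,t-1$, so that $x_t$ is $\cF_t$-measurable.

We always assume that each $\nu_i$ has a density and a finite mean, and that $\nu_i((0,1/M])>0$. Fix $\alpha_0>0$ with $p_0:=\min_i\nu_i([\alpha_0,1/M])>0$, and put $p=p_0/d$ and $c_0=\alpha_0M/d\le1$. By Lemma~\ref{lem:prox}, there is a constant $C_0$ such that
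\begin{gather}
\bP\bigl(F(x_{t+1})\le F(x_t)-c_0\Delta(x_t)\mid\cF_t\bigr)\ge p,\label{eq:decrease}\\
\bE\bigl[\norm{x_{t+1}-x_t}\mid\cF_t\bigr]\le C_0\sqrt{\Delta(x_t)}.\label{eq:steplength}
\end{gather}

\begin{definition}
Let $\mu_i=\max\{0,\inf\partial_i^2f\}$, with the infimum taken over the points where the derivative exists. The laws have \emph{full range} if the support of each $\nu_i$ contains $(0,2/\mu_i)$, where $2/0=\infty$.
\end{definition}

Exponential laws have full range for every problem. If $f$ is quadratic with a positive diagonal, so do the uniform laws on $(0,2/\partial_i^2f)$, and then no move is rejected.

If each coordinate has either never moved or been sent to a breakpoint, the iterate lies in the finite grid
\[
\cG(x_0)=\prod_{i=1}^d\bigl(B_i\cup\{x_{0,i}\}\bigr).
\]
The algorithm can land exactly on such a point, and it stays there if the point is stationary. For a $C^2$ objective, $\cG(x_0)=\{x_0\}$.

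\subsection{Assumptions}

The following are conditions on a stationary point $x^*$.

\begin{assumption}[Error bound]\label{as:eb}
There is $K>0$ such that $F(x)-F(x^*)\le K\dist(0,\partial F(x))^2$ for all $x\in\dom F$ near $x^*$.
\end{assumption}

This is the Kurdyka--\L ojasiewicz inequality with exponent $1/2$. It holds at non-degenerate critical points of smooth functions, and it allows non-isolated ones. It holds at every stationary point of a piecewise quadratic objective; see \cite{LP} or Lemma~\ref{lem:eb}.

Call two coordinates $i\ne j$ \emph{neighbors} if $H_{ij}\ne0$. This defines a graph on $I\cup D$.

\begin{assumption}[Coupling]\label{as:coupling}
The set $I$ is non-empty, the graph on $I$ is connected, and every $j\in D$ has a neighbor in $I$.
\end{assumption}

This holds, for example, if $x^*$ has a free coordinate and no off-diagonal entry of the Hessian vanishes. For short stepsizes we use a variant.

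\begin{assumption}\label{as:short}
The set $I$ is non-empty, every $j\in D$ has a neighbor in $I$, and $H_{I'I'}$ has a negative eigenvalue for each connected component $I'$ of the graph on $I$.
\end{assumption}

\subsection{Main results}

\begin{maintheorem}\label{thm:main}
Let $x_0\in\dom F$ be arbitrary.
\begin{itemize}
\item[(i)] If the stepsize laws have full range, then almost surely $x_t$ does not converge to any saddle outside $\cG(x_0)$ that satisfies Assumptions~\ref{as:eb} and~\ref{as:coupling}.
\item[(ii)] For arbitrary stepsize laws, almost surely $x_t$ does not converge to any saddle outside $\cG(x_0)$ that satisfies Assumptions~\ref{as:eb} and~\ref{as:short}.
\end{itemize}
\end{maintheorem}

The saddles may be non-isolated, and both parts allow $D\neq\emptyset$. In part (i), all directions of negative curvature may point out of the face on which the iterates travel. Short steps cannot find such directions in general, and Proposition~\ref{prop:range} shows that the interval $(0,2/\mu_i)$ cannot be shortened by any fixed factor.

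\begin{remark}
Part (ii) contains \cite[Theorem~1]{CLL}. The non-degeneracy assumed there implies Assumption~\ref{as:eb}. The projection assumption made there implies Assumption~\ref{as:short}, because the coordinates of a positive definite diagonal block of the Hessian lie in the stable subspace.
\end{remark}

A simple reformulation removes both the coupling assumption and the exceptional grid. Fix $a\in\bR^d$ with no zero entry, and set
\begin{equation}\label{eq:lift}
\widehat F(x,s)=F(x)+\tfrac12(s-a^\top x)^2,\qquad(x,s)\in\bR^{d+1}.
\end{equation}
This is again of the form \eqref{eq:problem}. Its stationary points and local minimizers are those of $F$, with $s=a^\top x$. Keeping track of $a^\top x$ costs $O(1)$ operations per iteration.

\begin{maintheorem}\label{thm:lift}
Suppose that $F$ is bounded below and that every stationary point satisfies Assumption~\ref{as:eb}. Let $x_0\in\dom F$, and let $s_0$ lie outside the finite set $\{a^\top x:x\in\cG(x_0)\}$. Run Algorithm~\ref{alg} on $\widehat F$ from $(x_0,s_0)$, with full range laws. Then, almost surely on the event that $\{x_t\}$ is bounded, $x_t$ converges R-linearly to a second-order stationary point of $F$.
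\end{maintheorem}

The iterates are bounded whenever $F$ has bounded sublevel sets. For piecewise quadratic problems no such hypothesis is needed.

\begin{corollary}\label{cor:plq}
Let $F$ be piecewise quadratic and bounded below. Run the algorithm as in Theorem~\ref{thm:lift}. Then almost surely $x_t$ converges R-linearly to a local minimizer of $F$.
\end{corollary}

The corollary applies to SCAD and MCP least squares for every design matrix, response and tuning parameter. For a box-constrained quadratic program one can choose $a$ so that $\widehat F$ has a positive diagonal. The method is then projected successive over-relaxation in random order, with a relaxation factor drawn uniformly from $(0,2)$.

\begin{remark}
These results are asymptotic. The escape probability in our proof comes from compactness, and we obtain no bound on the number of iterations. In view of \cite{MK,KPP}, a polynomial bound should not be expected. We also do not treat non-separable constraints, or non-Lipschitz penalties such as $\ell_0$.
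\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Analysis of the quadratic model}\label{sec:model}

We begin without constraints. Let $A\in\bR^{n\times n}$ be symmetric, and call it \emph{connected} if the graph of its nonzero off-diagonal entries is connected. For a quadratic $\varphi$ with Hessian $A$, a \emph{descent sequence} is a finite sequence of steps $u\mapsto u-\alpha\,\partial_i\varphi(u)e_i$ with $\alpha>0$, each of which strictly lowers $\varphi$. Such a step lowers $\varphi$ by $\alpha(1-\alpha A_{ii}/2)(\partial_i\varphi(u))^2$.

\begin{lemma}\label{lem:indef}
Let $A$ be connected with a negative eigenvalue, let $\varphi(u)=\frac12u^\top Au+b^\top u$, and fix $\beta_1,\dots,\beta_n\in(0,1/\norm A]$. From any $u$ with $\nabla\varphi(u)\ne0$, descent sequences that use the stepsize $\beta_i$ for coordinate $i$ reach arbitrarily negative values of $\varphi$.
\end{lemma}

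\begin{proof}
A step in coordinate $i$ changes the gradient by the linear map $L_ig=g-\beta_ig_iAe_i$, and it lowers $\varphi$ by a positive multiple of $g_i^2$. Steps with $g_i=0$ do nothing and can be omitted. So the total decrease along a word $w$ of coordinates is a positive semidefinite quadratic form $\mathcal E_w(g)$ in the initial gradient, independent of $b$. Since $\sqrt{\mathcal E_w}$ is a seminorm,
\[
V=\{g\in\bR^n:\sup\nolimits_w\mathcal E_w(g)<\infty\}
\]
is a linear subspace. It is invariant under every $L_i$. We must show that $V=\{0\}$.

Suppose $g\in V$ and $g_i\ne0$. Then $Ae_i=(g-L_ig)/(\beta_ig_i)\in V$. If $A_{ji}\ne0$, the same argument applied to $Ae_i$ gives $Ae_j\in V$. By connectedness, $\ran A\subset V$.

Now take $b=0$ and $u_0$ with $u_0^\top Au_0<0$. Let $\sigma$ be the smallest absolute value of a negative eigenvalue of $A$. Every point $u$ of a descent sequence from $u_0$ satisfies
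\[
\norm{Au}^2\ge-\sigma\,u^\top Au\ge\sigma\,|u_0^\top Au_0| .
\]
Always choosing the largest entry of the gradient therefore lowers $\varphi$ by a fixed amount at each step. Hence $Au_0\notin V$, a contradiction.
\end{proof}

The next lemma is where over-relaxation enters. It says that, even for a convex quadratic, no half-space through the origin can confine the descent sequences.

\begin{lemma}\label{lem:psd}
Let $A\ne0$ be connected and positive semidefinite, let $\varphi(u)=\frac12u^\top Au$, and let $\ell\ne0$ be a linear functional. From any $u$ with $\varphi(u)>0$, some descent sequence reaches a point $u'$ with $\varphi(u')>0$ and $\ell(u')<0$.
\end{lemma}

\begin{proof}
The hypotheses give $A_{ii}>0$ for all $i$. The step with $\alpha=2/A_{ii}$ is the reflection
\[
R_iw=w-\frac{2(Aw)_i}{A_{ii}}\,e_i ,
\]
which preserves $\varphi$ and fixes $\ker A$ pointwise. Let $\Gamma$ be the group generated by these reflections, and let $O=\Gamma u$. It suffices to find a point of $O$ where $\ell<0$. Indeed, we can then shorten all stepsizes slightly and omit the steps that do not move. So suppose that $\ell\ge0$ on $O$.

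We will use the following fact twice:
\begin{equation}\label{eq:excite}
\text{if $Aw\ne0$, then for each $i$ there is $\gamma\in\Gamma$ with $(A\gamma w)_i\ne0$.}
\end{equation}
To see it, note that if $(Aw')_i\ne0$ and $A_{ji}\ne0$, then $(Aw')_j\ne(AR_iw')_j$. So the set of indices with this property is non-empty and closed under taking neighbors.

\emph{Step 1: $\ell$ vanishes on $\ker A$.} Let $\Lambda$ be the diagonal part of $A$, and let
\[
P=\frac1n\sum_{i=1}^n\frac{\mathrm{Id}+R_i}2=\mathrm{Id}-\frac1n\Lambda^{-1}A .
\]
The matrix $\Lambda^{-1}A$ is similar to a positive semidefinite matrix of trace $n$. Hence $P$ is diagonalizable with eigenvalues in $[0,1]$, and $P^k$ converges to a projection $\pi$ onto $\ker A$. Put $m=\ell\circ\pi$. For $w\in O$, the point $P^kw$ is a convex combination of points of $O$, so $m\ge0$ on $O$. Since $\pi P=\pi$, we have the mean value property
\[
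m(w)=\frac1n\sum_{i=1}^nm(R_iw).
\]

Choose $w_k\in O$ with $m(w_k)\to\inf_Om$. By the mean value property, $m(R_iw_k)\to\inf_Om$ for each $i$. By induction, $m(\gamma w_k)\to\inf_Om$ for each $\gamma\in\Gamma$. Since $\varphi(w_k)=\varphi(u)$, we may assume that $w_k$ converges modulo $\ker A$ to some $w$ with $Aw\ne0$. Given $i$, take $\gamma$ as in \eqref{eq:excite}. Then
\[
0=\lim_{k\to\infty}\bigl(m(R_i\gamma w_k)-m(\gamma w_k)\bigr)=-\frac{2(A\gamma w)_i}{A_{ii}}\,m(e_i).
\]
Thus $m(e_i)=0$ for all $i$, and so $\ell=0$ on $\ran\pi=\ker A$.

\emph{Step 2: $\ell=0$.} By Step 1, $\ell$ descends to $\bR^n/\ker A$. The group $\Gamma$ acts on this quotient by isometries of the Euclidean norm $\sqrt\varphi$, so its closure there is compact. The Haar average of the orbit of $u$ is fixed by every $R_i$, and hence is zero in the quotient. So $\ell$ is non-negative and has mean zero on the orbit closure, and it vanishes on $O$. Applying \eqref{eq:excite} to $u$, and using $\ell(R_i\gamma u)=\ell(\gamma u)$, we get $\ell(e_i)=0$ for all $i$. This contradicts $\ell\neq0$.
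\end{proof}

Now fix a saddle $x^*$, with model $Q$ and cone $\cC$. For $\xi\in\cC$, $i\in I\cup D$ and $\alpha>0$, let $T_{i,\alpha}\xi$ be $\xi$ with its $i$-th entry replaced by the projection of $\xi_i-\alpha\partial_iQ(\xi)$ onto $C_i$. Call this step \emph{admissible} if $\alpha\in\operatorname{supp}\nu_i$ and $Q(T_{i,\alpha}\xi)<Q(\xi)$.

Fix $\beta_i\in[\alpha_0,1/M]\cap\operatorname{supp}\nu_i$. A step with stepsize $\beta_i$ is admissible whenever it moves. If the laws have full range, then every step that lowers $Q$ and is unaffected by the projection is admissible as well. Indeed, when $\mu_i>0$, the function $Q$ is $\mu_i$-strongly convex in coordinate $i$, so such a step has $\alpha<2/\mu_i$.

\begin{proposition}\label{prop:reach}
Suppose that either
\begin{itemize}
\item[(a)] the laws have full range and the saddle $x^*$ satisfies Assumption~\ref{as:coupling}, or
\item[(b)] $x^*$ satisfies Assumption~\ref{as:short}.
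\end{itemize}
Then from every $\xi\in\cC$ with $Q(\xi)>0$, finitely many admissible steps lead to a point where $Q<0$.
\end{proposition}

\begin{proof}
Let $\cR$ be the set of points reachable from $\xi$ by admissible steps, including $\xi$. Suppose that $Q\ge0$ on $\cR$.

\emph{Step 1: the free block.} We claim that $\nabla_IQ\ne0$ at some point of $\cR$. Suppose $\nabla_IQ(\xi)=0$. Since $\sum_j\xi_j\partial_jQ(\xi)=2Q(\xi)>0$, there is $j\in D$ with $\xi_j\ne0$ and $\partial_jQ(\xi)\ne0$. The step $T_{j,\beta_j}$ moves $\xi_j$, and so it makes $\partial_iQ$ nonzero for a neighbor $i\in I$ of $j$. This proves the claim.

With all other coordinates fixed, $Q$ is an unconstrained quadratic function of the coordinates in a component $I'$ of $I$, with Hessian $H_{I'I'}$. In case (b), Lemma~\ref{lem:indef} already gives a contradiction. From now on we are in case (a), where the same lemma shows that $H_{II}$ is positive semidefinite. Moreover $H_{II}\ne0$, since otherwise $Q$ would be a non-constant affine function of the free coordinates, and repeated steps would make it negative. As $H_{II}$ is connected, $H_{ii}>0$ for all $i\in I$.

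\emph{Step 2: sending the degenerate coordinates to zero.} Among the points of $\cR$ where $Q>0$, choose $\zeta$ for which $S=\{j\in D:\zeta_j\ne0\}$ is smallest. We claim that $S=\emptyset$. Suppose not, and let
\[
W=\{w:\ w_j=0\text{ for }j\notin I\cup S,\quad w_j\zeta_j>0\text{ for }j\in S\}\subset\cC .
\]
On the closure of $W$, the model $Q$ agrees with a quadratic form $\varphi$ in the coordinates $I\cup S$. Its matrix $A$ has norm at most $M$, and it is connected by Assumption~\ref{as:coupling}. As long as a descent sequence for $\varphi$ stays in $W$, its steps are admissible.

If $A$ has a negative eigenvalue, Lemma~\ref{lem:indef} gives a descent sequence from $\zeta$ that reaches $\varphi<0$. It must leave $W$, because $Q\ge0$ on $\cR$. If $A$ is positive semidefinite, Lemma~\ref{lem:psd} with $\ell(w)=\zeta_jw_j$, for any $j\in S$, gives a descent sequence that leaves $W$.

In both cases, let $w\in W\cap\cR$ be the last point before the first exit, and let $j\in S$ be the coordinate of the next step. Shorten this step so that it ends at $w'=w-w_je_j$. It still lowers $Q$ strictly, so $w'\in\cR$. By the minimality of $S$ we have $Q(w')=0$. Then $\nabla_IQ(w')=0$, since otherwise a further step would make $Q$ negative.

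Let $i\in I$ be a neighbor of $j$. Then $\partial_iQ(w)=H_{ij}w_j\ne0$, so a very short step in coordinate $i$ leads from $w$ to $w+\epsilon e_i\in\cR$, with $\epsilon\ne0$ as small as we like. By continuity, the move from $w+\epsilon e_i$ to $w'+\epsilon e_i$ is still a gradient step that lowers $Q$. But
\[
Q(w'+\epsilon e_i)=\tfrac12H_{ii}\epsilon^2>0,
\]
which contradicts the minimality of $S$. So $\zeta$ is supported on $I$.

\emph{Step 3: entering the negative cone.} Since $x^*$ is a saddle, there is $v\in\cC$ with $Q(v)<0$. Let $j_1,\dots,j_k$ be the indices $j\in D$ with $v_j\ne0$. On vectors supported on $I$, the functional
\[
w\mapsto v_{j_l}\partial_{j_l}Q(w)=v_{j_l}\sum_{i\in I}H_{j_li}w_i
\]
is nonzero, by Assumption~\ref{as:coupling}. Apply Lemma~\ref{lem:psd} $k$ times, with $A=H_{II}$. We obtain one descent sequence in the free coordinates, starting at $\zeta$, that passes in order through points $\zeta^1,\dots,\zeta^k$ with $v_{j_l}\partial_{j_l}Q(\zeta^l)<0$.

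Repeat this sequence with the same stepsizes, but at the $l$-th of these points insert a move that changes coordinate $j_l$ from $0$ to $\epsilon v_{j_l}$. Take $\epsilon>0$ small. By continuity the original steps still lower $Q$, and each inserted move is a gradient step of stepsize $O(\epsilon)$ that lowers $Q$. So $\cR$ contains a point $w$ with $w_D=\epsilon v_D$.

Keep $w_D$ fixed. Then $Q$ is a convex quadratic function of $w_I$, whose infimum is at most $Q(\epsilon v)<0$. Take steps of stepsize $1/M$, each in the free coordinate with the largest partial derivative. Since $Q\ge0$ on $\cR$, we get $\nabla_IQ\to0$. But a convex quadratic whose gradient tends to zero tends to its infimum. This is a contradiction.
\end{proof}

\subsection{Finite block analysis}\label{sec:block}

In this subsection $x^*$ is a fixed saddle satisfying (a) or (b) of Proposition~\ref{prop:reach}. Put $F^*=F(x^*)$ and $X=x^*+\cC$. Let $Z$ be the set of stationary points \emph{of the same type} as $x^*$. These are the points with the same value $F^*$, the same set $I$, the same coordinates outside $I$, and the same cone $\cC$. Note that $X=x'+\cC$ for all $x'\in Z$.

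The iterates need not identify a face, since degenerate coordinates can leave and rejoin their breakpoints infinitely often. They do identify the cone $X$.

\begin{lemma}\label{lem:identify}
There is a ball $U_0$ centered at $x^*$ such that, almost surely, if $x_t\in U_0$ for all large $t$, then $x_t\in X$ for all large $t$.
\end{lemma}

\begin{proof}
Suppose that $C_i$ contains no negative number. We show that eventually $x_{t,i}\ge b:=x_i^*$; the other side is symmetric. If $b$ is the left endpoint of $\dom h_i$, there is nothing to prove. Otherwise let $\sigma_-$ be the left slope of $h_i$ at $b$. Since $F'(x^*;-e_i)>0$, there is $\gamma>0$ such that $-\partial_if>\sigma_-+\gamma$ on $U_0$, if $U_0$ is small. We also take the radius of $U_0$ smaller than $\alpha_0\gamma$.

Let $x\in U_0$, and suppose that $y=y_i^\alpha(x)<b$. Then \eqref{eq:prox} gives $(x_i-y)/\alpha-\partial_if(x)\le\sigma_-$, and so
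\[
x_i<y-\alpha\gamma<b-\alpha\gamma .
\]
This is impossible if $x_i\ge b$. It is also impossible if $\alpha\ge\alpha_0$. Hence a sample $(i,\alpha)$ with $\alpha\in[\alpha_0,1/M]$, which is never rejected, puts the coordinate in $[b,\infty)$, and later steps keep it there. Such samples occur infinitely often almost surely.
\end{proof}

\begin{proposition}\label{prop:block}
For every $\kappa>0$ there are $n\in\mathbb N$, $p_1>0$ and a ball $U$ centered at $x^*$ with the following property. Let $x'\in Z\cap U$ and $x\in X\cap U$ satisfy $x\ne x'$ and
\begin{equation}\label{eq:cone}
F(x)-F^*\ge2\kappa\norm{x-x'}^2 .
\end{equation}
Then, with probability at least $p_1$, the algorithm started at $x$ reaches a point where $F<F^*$ within $n$ iterations.
\end{proposition}

\begin{proof}
\emph{The local model.} For $i\in I\cup D$ put $\sigma_i=-\partial_if(x^*)$. Near $x_i^*$, the function $h_i$ is affine on $x_i^*+C_i$, with slope $\sigma_i$. Let $x\in X$ be close to $x^*$ and let $\alpha$ lie in a bounded set. By \eqref{eq:prox}, $y_i^\alpha(x)$ is then the projection of $x_i-\alpha(\partial_if(x)+\sigma_i)$ onto $x_i^*+C_i$.

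Every $x'\in Z$ close to $x^*$ satisfies $\partial_if(x')+\sigma_i=0$ for all $i\in I\cup D$. Therefore, given $\eta>0$, the following holds whenever $x'\in Z$ and $x'+w\in X$ are close enough to $x^*$:
\begin{equation}\label{eq:approx}
\begin{aligned}
|\partial_if(x'+w)+\sigma_i-\partial_iQ(w)|&\le\eta\norm w\qquad(i\in I\cup D),\\
|F(x'+w)-F^*-Q(w)|&\le\eta\norm w^2 .
\end{aligned}
\end{equation}
We take $\eta\le\kappa$. Put $\rho=\norm{x-x'}$. By \eqref{eq:cone} and \eqref{eq:approx}, the vector $(x-x')/\rho$ lies in the compact set
\[
\Sigma=\{\xi\in\cC:\norm\xi=1,\ Q(\xi)\ge\kappa\}.
\]

\emph{Finitely many robust words.} For each $\xi\in\Sigma$, Proposition~\ref{prop:reach} gives admissible steps $(i_k,\alpha_k')$, $0\le k<n_\xi$, that lead from $\xi$ to a point where $Q<0$. All the inequalities involved are strict, and $T_{i,\alpha}\zeta$ is continuous in $(\alpha,\zeta)$. So there is $\epsilon=\epsilon_\xi>0$ with the following property. Let $\zeta_0,\zeta_1,\dots$ be at most $n_\xi+1$ points of $\cC$ such that
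\[
\norm{\zeta_0-\xi}\le\epsilon,\qquad\norm{\zeta_{k+1}-T_{i_k,\alpha}\zeta_k}\le\epsilon\quad\text{for some }\alpha\text{ with }|\alpha-\alpha_k'|\le\epsilon .
\]
Then $\norm{\zeta_k}\le1/\epsilon$ and $Q(\zeta_{k+1})<Q(\zeta_k)-\epsilon$ for each $k$, and $Q(\zeta_{n_\xi})<-\epsilon$ if the sequence has full length. Cover $\Sigma$ by finitely many of the open balls with center $\xi$ and radius $\epsilon_\xi$. Let $n$ be the largest of the corresponding lengths $n_\xi$.

\emph{Following a word.} Choose $\eta$ small in terms of these finitely many words, and then choose $U$ so small that the local model is valid at all points $x'+\rho\zeta$ with $\zeta\in\cC$ and $\norm\zeta\le\max_\xi1/\epsilon_\xi$. Pick the word whose ball contains $(x-x')/\rho$. Suppose that the algorithm samples the coordinates $i_k$, with stepsizes within $\epsilon$ of $\alpha_k'$. Since $\alpha_k'\in\operatorname{supp}\nu_{i_k}$, this event has probability at least some $p_1>0$ that is independent of $x$ and $x'$.

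On this event, consider the rescaled iterates $\zeta_k=(x_k-x')/\rho$. By \eqref{eq:approx} and induction on $k$, each rescaled proposal is within $\epsilon$ of $T_{i_k,\alpha}\zeta_k$. It lowers $F$ by at least $\rho^2(\epsilon-2\eta/\epsilon^2)>0$, so it is accepted. At the end of the word, $F-F^*\le\rho^2(-\epsilon+\eta/\epsilon^2)<0$.
\end{proof}

\subsection{Proof of main results}\label{sec:proofmain}

To apply Proposition~\ref{prop:block}, we must show that a trajectory converging to $Z$ satisfies \eqref{eq:cone}. This is where the error bound is used. We first put it in a convenient form.

\begin{lemma}\label{lem:eb}
\begin{itemize}
\item[(i)] If $x^*$ satisfies Assumption~\ref{as:eb}, there is $K$ such that $F(x)-F(x^*)\le K\Delta(x)$ for $x\in\dom F$ near $x^*$. The function $F$ takes only countably many values on the stationary points that satisfy Assumption~\ref{as:eb}.
\item[(ii)] Let $F$ be piecewise quadratic. Then $F(\crit)$ is finite, and there are $\epsilon,K>0$ such that for every $x\in\dom F$ with $\norm{r(x)}\le\epsilon$, some $\bar x\in\crit$ satisfies
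\[
\norm{x-\bar x}\le K\norm{r(x)},\qquad|F(x)-F(\bar x)|\le K\Delta(x).
\]
In particular, every stationary point satisfies Assumption~\ref{as:eb}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x^+=x+r(x)$, which tends to $x^*$ as $x\to x^*$. By \eqref{eq:prox}, $\dist(0,\partial F(x^+))\le2M\norm{r(x)}$. The Lipschitz bound on $\nabla f$ gives $F(x)-F(x^+)\le\Delta(x)+M\norm{r(x)}^2$. Now apply Assumption~\ref{as:eb} at $x^+$, and use Lemma~\ref{lem:prox}(i).

A point satisfying Assumption~\ref{as:eb} is a local maximizer of $F|_{\crit}$. Its value is therefore the maximum of $F|_{\crit}$ on some member of a countable base of the topology.

(ii) The map $r$ is piecewise affine, so $\crit$ is a finite union of polyhedra. Along a segment of stationary points, the derivative of $F$ vanishes almost everywhere. So $F$ is constant on each polyhedron. Theorem~\ref{thm:rob} gives $\bar x$. Testing the maxima that define $\Delta(x)$ with the displacement $\bar x-x$ gives
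\[
F(x)-\Delta(x)\le F(\bar x)+M\norm{x-\bar x}^2 .
\]
Stationarity of $\bar x$ and convexity of $h$ give $F(x)\ge F(\bar x)-\frac M2\norm{x-\bar x}^2$. Together with Lemma~\ref{lem:prox}(i), these prove the stated bound. If $x$ is close to a stationary point $x^*$, then $F(\bar x)=F(x^*)$, and Assumption~\ref{as:eb} follows from Lemma~\ref{lem:prox}(i).
\end{proof}

Fix a number $F^*$ and write $\delta_t=F(x_t)-F^*$. For $K\ge1$ and $T\in\mathbb N$, define the event
\[
E_{K,T}=\bigl\{c_0\Delta(x_t)\le\delta_t\le K\Delta(x_t)\text{ for all }t\ge T\bigr\}.
\]

\begin{lemma}\label{lem:length}
\begin{itemize}
\item[(i)] Almost surely, if $0\le\delta_t\le K\Delta(x_t)$ for all large $t$, then $E_{K,T}$ occurs for some $T$.
\item[(ii)] There is $K'$, independent of $T$, such that for all $t\ge T$,
\[
\bE\Bigl[\mathbf 1_{E_{K,T}}\sum_{s\ge t}\norm{x_{s+1}-x_s}\Bigm|\cF_t\Bigr]\le K'\sqrt{\max\{\delta_t,0\}} .
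\]
Almost surely on $E_{K,T}$, the sequence $x_t$ converges R-linearly.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Whenever $c_0\Delta(x_t)>\delta_t$, the event $\{\delta_s\ge0\text{ for all }s\}$ has conditional probability at most $1-p$, by \eqref{eq:decrease}. By L\'evy's law, on this event that happens only finitely often.

(ii) Let $\chi_s$ be the indicator that the inequalities defining $E_{K,T}$ hold at all times in $[T,s]$. Put $\theta=1-p+p\sqrt{1-c_0/K}<1$. By \eqref{eq:decrease} and \eqref{eq:steplength},
\[
\bE\bigl[\chi_{s+1}\sqrt{\delta_{s+1}}\mid\cF_s\bigr]\le\theta\,\chi_s\sqrt{\delta_s},\qquad
\bE\bigl[\chi_s\norm{x_{s+1}-x_s}\mid\cF_s\bigr]\le\frac{C_0}{\sqrt{c_0}}\,\chi_s\sqrt{\delta_s}.
\]
Hence $\bE[\chi_s\norm{x_{s+1}-x_s}\mid\cF_t]\le C_0c_0^{-1/2}\theta^{s-t}\chi_t\sqrt{\delta_t}$ for $s\ge t$. Summing over $s$ gives the bound. It also follows that $\sum_s\theta^{-s/2}\chi_s\norm{x_{s+1}-x_s}$ is finite almost surely.
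\end{proof}

\begin{theorem}\label{thm:local}
Let the saddle $x^*$ satisfy Assumption~\ref{as:eb} and either (a) or (b) of Proposition~\ref{prop:reach}, and let $Z$ be as in Section~\ref{sec:block}. There is an open ball $U$ centered at $x^*$ such that, almost surely, if $x_t$ converges to a point of $Z\cap U$, then $x_t$ is eventually constant.
\end{theorem}

\begin{proof}
Let $F^*=F(x^*)$. Take $K\ge1$ from Lemma~\ref{lem:eb}(i) and $K'$ from Lemma~\ref{lem:length}(ii). Apply Proposition~\ref{prop:block} with $\kappa=1/(8K'^2)$. Shrink the resulting ball $U$ so that Lemmas~\ref{lem:identify} and~\ref{lem:eb}(i) apply on it. This does not change $K$ or $K'$.

Suppose that $x_t$ converges to a point of $Z\cap U$. Then $\delta_t\ge0$ for all $t$. If $\delta_t=0$ at some time, no further move is accepted. By Lemmas~\ref{lem:identify} and~\ref{lem:length}(i), it therefore suffices to show that for each $T$ the event
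\[
A=E_{K,T}\cap\{x_t\in X\cap U\text{ and }\delta_t>0\text{ for all }t\ge T\}\cap\{x_t\text{ converges to a point of }Z\cap U\}
\]
has probability zero.

Let $\rho_t=\dist(x_t,Z\cap U)$, which is $\cF_t$-measurable. On $A$, the remaining length of the trajectory is at least $\rho_t$. So Lemma~\ref{lem:length}(ii) gives
\[
\rho_t\,\bP(A\mid\cF_t)\le K'\sqrt{\max\{\delta_t,0\}},\qquad t\ge T .
\]
By L\'evy's law, almost surely on $A$ we have $\bP(A\mid\cF_t)>1/2$ for all large $t$, and hence $\rho_t<2K'\sqrt{\delta_t}$. At such times there is $x'\in Z\cap U$ with $\delta_t\ge2\kappa\norm{x_t-x'}^2$, and $x'\ne x_t$ because $\delta_t>0$. Proposition~\ref{prop:block} then gives $\bP(A\mid\cF_t)\le1-p_1$. This contradicts L\'evy's law unless $\bP(A)=0$.
\end{proof}

It remains to rule out landing exactly on a saddle. Here we use that the stepsizes have densities.

\begin{lemma}\label{lem:finite}
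Almost surely, no iterate is a saddle outside $\cG(x_0)$ that satisfies Assumption~\ref{as:coupling} or Assumption~\ref{as:short}.
\end{lemma}

\begin{proof}
Fix $t$, and let $J=\{i:x_{t,i}\notin B_i\cup\{x_{0,i}\}\}$. This set is non-empty if $x_t\notin\cG(x_0)$. There are finitely many possibilities for $J$, for the coordinates of $x_t$ outside $J$, and for the times $t_j<t$ at which the coordinates $j\in J$ last moved. Fix one possibility with $J\ne\emptyset$.

By \eqref{eq:prox}, a move of coordinate $j$ from $x$ to a value outside $B_j$ ends at $x_j-\alpha(\partial_jf(x)+\sigma)$. Here $\sigma$ is one of the finitely many slopes of $h_j$, and $\partial_jf(x)+\sigma\ne0$. Since $\nu_j$ has a density, the conditional law of this value given $\cF_{t_j}$, restricted to such moves, is absolutely continuous. Conditioning successively at the times $t_j$ and using Fubini's theorem, we find that $(x_{t,j})_{j\in J}$ avoids any given null subset of $\bR^J$ almost surely, on the event considered.

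Let $Y$ be the set of points whose coordinates outside $J$ take the fixed values, and whose coordinates in $J$ are not breakpoints. We identify $Y$ with an open subset of $\bR^J$. For each $i$ and each slope $\sigma$ of $h_i$, the function $\partial_if+\sigma$ is $C^1$ on $Y$. So its gradient vanishes at almost every point of its zero set. At a stationary point of $Y$ we have $J\subset I$, and for each $i\in I\cup D$ one of these functions vanishes. Hence almost every stationary point of $Y$ satisfies
\[
H_{ij}=0\qquad\text{for all }j\in J\text{ and }i\in I\cup D .
\]
No saddle satisfying Assumption~\ref{as:coupling} or~\ref{as:short} has this property. Indeed, at such a saddle each $j\in I$ either has a neighbor in $I\cup D$ or has $H_{jj}<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:eb}(i), the saddles in question have only countably many types. For each type, cover them by the balls of Theorem~\ref{thm:local} and extract a countable subcover. It follows that, almost surely, $x_t$ can converge to one of these saddles only by reaching it in finite time. Lemma~\ref{lem:finite} excludes this.
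\end{proof}

For the global statements we need convergence of the iterates.

\begin{proposition}\label{prop:converge}
Let $F$ be bounded below.
\begin{itemize}
\item[(i)] If every stationary point satisfies Assumption~\ref{as:eb}, then almost surely on the event that $\{x_t\}$ is bounded, $x_t$ converges R-linearly to a stationary point.
\item[(ii)] If $F$ is piecewise quadratic, then almost surely $x_t$ converges R-linearly to a stationary point.
\end{itemize}
\end{proposition}

\begin{proof}
The values $F(x_t)$ decrease to a limit $F_\infty$. By \eqref{eq:decrease}, $\bE\sum_t\Delta(x_t)<\infty$. So almost surely $\Delta(x_t)\to0$ and $r(x_t)\to0$. We claim that $F_\infty\in F(\crit)$, and that for some integer $K$,
\begin{equation}\label{eq:eventualEB}
0\le F(x_t)-F_\infty\le K\Delta(x_t)\qquad\text{for all large }t .
\end{equation}
In case (i), the accumulation points form a compact set of stationary points with value $F_\infty$. Cover it by finitely many of the neighborhoods in Lemma~\ref{lem:eb}(i). In case (ii), Lemma~\ref{lem:eb}(ii) gives stationary points $\bar x_t$ with $|F(x_t)-F(\bar x_t)|\le K\Delta(x_t)$. Since $F(\crit)$ is finite, $F(\bar x_t)=F_\infty$ for all large $t$.

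In both cases $F(\crit)$ is countable. Apply Lemma~\ref{lem:length} for each $F^*\in F(\crit)$ and all integers $K$ and $T$. By \eqref{eq:eventualEB}, $x_t$ converges R-linearly. The limit is stationary because $r(x_t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Write $w=s-a^\top x$. Then $\partial\widehat F(x,s)=\{(g-wa,w):g\in\partial F(x)\}$, so
\[
\dist(0,\partial F(x))^2+w^2\le C\dist\bigl(0,\partial\widehat F(x,s)\bigr)^2
\]
for a constant $C$. Hence the stationary points of $\widehat F$ are the points $(x^*,a^\top x^*)$ with $x^*\in\crit$, and they all satisfy Assumption~\ref{as:eb}.

At such a point the critical cone is $\cC\times\bR$, and the model is $Q(v)+\frac12(\tau-a^\top v)^2$ in the variables $(v,\tau)$. So the point is a saddle of $\widehat F$ exactly when $x^*$ is a saddle of $F$. The coordinate $s$ is free, and it is a neighbor of every other coordinate, because $\partial_s\partial_i\widehat F=-a_i\ne0$. Thus Assumption~\ref{as:coupling} holds at every stationary point. By the choice of $s_0$, the grid $\cG(x_0)\times\{s_0\}$ contains no stationary point.

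If $\{x_t\}$ is bounded, so is $\{s_t\}$, since $\widehat F$ decreases and $F$ is bounded below. Proposition~\ref{prop:converge}(i) gives R-linear convergence to a stationary point, and Theorem~\ref{thm:main}(i) shows that this point is not a saddle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plq}]
The function $\widehat F$ is piecewise quadratic and bounded below. By Proposition~\ref{prop:converge}(ii), the iterates converge R-linearly, and in particular they are bounded. By Lemma~\ref{lem:eb}(ii) and Theorem~\ref{thm:lift}, the limit of $x_t$ is second-order stationary. By Lemma~\ref{lem:locmin} it is a local minimizer.
\end{proof}

\appendix

\section{Necessity of the assumptions}\label{sec:app}

We show that Theorem~\ref{thm:main}(i) fails if any one of its three hypotheses is removed. We begin with the range of the stepsizes. Given $\theta\in(0,1)$, put $\omega=1+\theta^2$ and $c=2\theta/\omega<1$, and consider
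\[
F(y,z,u)=\tfrac12(y^2+z^2)-cyz+2yu-\tfrac12u^2,\qquad y\in\bR,\quad z\ge0,\quad0\le u\le1 .
\]
The origin is a saddle with $I=\{y\}$ and $D=\{z,u\}$. It satisfies Assumptions~\ref{as:eb} and~\ref{as:coupling}. Full range means $(0,2)$ for the coordinates $y$ and $z$, and $\omega$ is an arbitrary number in $(1,2)$.

\begin{proposition}\label{prop:range}
\begin{itemize}
\item[(i)] Suppose the stepsize laws of $y$ and $z$ are supported in $(0,\omega]$. Then, from an open set of initial points, Algorithm~\ref{alg} converges to the origin with positive probability.
\item[(ii)] Projected gradient descent with any constant stepsize $\alpha<2/M$ converges to the origin from an open set of initial points.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We claim that $W=\{u=0,\ y,z>0,\ \theta\le y/z\le1/\theta\}$ is invariant. On $W$ we have $\partial_uF=2y>0$, so $u$ does not move. A step in $y$ maps the ratio $\tau=y/z$ to $(1-\alpha)\tau+\alpha c$. For $\alpha=\omega$ this equals $2\theta-\theta^2\tau$, which lies in $[\theta,2\theta-\theta^3]\subset[\theta,1/\theta]$. For smaller $\alpha$ it is a convex combination of that number and $\tau$. Steps in $z$ are symmetric, which proves the claim.

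The origin is the only stationary point in the closure of $W$. By Proposition~\ref{prop:converge}(ii), the iterates converge to it from any point of $W$. Now let $y_0,z_0>0$ with $\theta<y_0/z_0<1/\theta$, and let $u_0>0$ be small. A first step in $u$ with $\alpha\in[\alpha_0,1/M]$ then lands in $W$.

(ii) The Hessian block in $(y,u)$ has eigenvalues $\pm\sqrt5$, so $\alpha<1$. If $y_0,z_0>0$ and $u_0>0$ is small, the first step gives $u=0$ and $y,z>0$. After that, $u$ stays at $0$, and each step multiplies $(y,z)$ by a matrix with positive entries and spectral radius $1-\alpha(1-c)<1$.
\end{proof}

Next, Assumption~\ref{as:coupling} cannot be dropped, whatever the stepsize laws. Let $F=\frac12y^2+\frac12z^2+2zu-\frac12u^2$ on the same domain. The origin is a saddle, and its free coordinate $y$ has no neighbor. Suppose $y_0\ne0$, $z_0>0$, and $u_0$ is small. With positive probability the first step sends $u$ to $0$. It stays there, because $\partial_uF=2z\ge0$. The iterates then converge to the origin, which is not in $\cG(x_0)$.

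Finally, Assumption~\ref{as:eb} cannot be dropped either. Let $F=\frac14y^4+yz$ on $[-1,1]\times[0,1]$, with $f$ extended to a function with bounded Hessian. The origin is a saddle satisfying Assumption~\ref{as:coupling}. Start at $(y_0,0)$ with $0<y_0<1$. While $y>0$, the coordinate $z$ stays at $0$. Let $a_1,a_2,\dots$ be the successive stepsizes sampled for $y$. The $k$-th step maps $y$ to $y(1-a_ky^2)$. If $a_ky^2<1$, it keeps $y$ positive and increases $y^{-2}$ by at least $2a_k$. So $y$ stays positive and tends to $0$ on the event
\[
\Bigl\{a_k<y_0^{-2}+2\sum_{j<k}a_j\text{ for all }k\Bigr\}\cap\Bigl\{\sum_ka_k=\infty\Bigr\}.
\]
The stepsizes have a finite mean, so by the strong law of large numbers the probability of this event tends to $1$ as $y_0\to0$.

\end{document}
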